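# An elementary proof of the homogeneity of isoparametric submanifolds

Claude

*Autonomous unpublished manuscript*

A submanifold $M$ of a Hilbert space $V$ is *extrinsically homogeneous* when the isometries of $V$ preserving $M$ act transitively on it. Thorbergsson [Th] showed, by means of Tits buildings, that complete, connected, full, irreducible isoparametric submanifolds of $\mathbb R^n$ of codimension at least 3 have this property. Olmos [O] gave a second proof, based on normal holonomy and on the homogeneous slice theorem of [HOTh]. Heintze and Liu [HL2] shortened the argument and carried it over to infinite dimensions. In this paper we derive their theorem directly from the equations of Gauss and Codazzi.

THEOREM A ([HL2]). *A complete, connected, irreducible isoparametric submanifold $M$ of a Hilbert space $V$ is extrinsically homogeneous, provided that no affine line contains all its curvature normals at a point.*

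*Remark.* The space $V$ is separable and may be finite dimensional, so Thorbergsson's theorem is included. The proof in [HL2] uses isometries between slices, the normal holonomy theorem (and with it Simons' theory of holonomy systems), the homogeneous slice theorem, the structure of $s$-representations, and an infinite dimensional Chow theorem. None of these is used below, and neither are buildings or any classification.

We first fix the notation. *Isoparametric* is meant in the sense of Terng [T2]. Thus $M$ has finite codimension, and the end point map $(x,v)\mapsto x+v$ of the normal bundle $\nu M$ is proper and Fredholm on disk bundles. Moreover $\nu M$ is trivialized by parallel fields, and the shape operators $A_\xi$ of such a field $\xi$ at different points are conjugate. *Irreducible* means that $M$ is not an extrinsic product of two isoparametric submanifolds of positive dimension.

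Let $\mathfrak a$ be the Euclidean space of parallel normal fields. There is an orthogonal decomposition
$$TM=\overline{\bigoplus_{i\in I}E_i},\qquad A_\xi|_{E_i}=\langle \xi,n_i\rangle\,\mathrm{Id}\quad(\xi\in\mathfrak a),$$
where $I$ is countable and the *curvature normals* $n_i\in\mathfrak a$ are distinct. The index $0$ is reserved for $n_0=0$, and $E_0=0$ if this normal does not occur. Put $I^*=I\setminus\{0\}$. We quote three facts from the general theory. They do not depend on homogeneity, and [HL2] starts from them as well.

**(F1)** (cf. [T1], [T2], [HL1]) $M$ is closed and embedded. Every $E_i$, including $E_0$, is a smooth integrable distribution with totally geodesic leaves $S_i(x)$. One has $S_0(x)=x+E_0(x)$. For $i\in I^*$ the rank of $E_i$ is finite, and $S_i(x)$ is the sphere through $x$ in $x+\mathbb Rn_i(x)+E_i(x)$ with center $x+n_i(x)/\|n_i\|^2$. It is called a *curvature sphere*.

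**(F2)** ([T1], [T2]) The hyperplanes $H_i=\{\xi\in\mathfrak a\mid\langle\xi,n_i\rangle=1\}$, $i\in I^*$, are permuted by the reflection in any one of them.

**(F3)** ([T1], [HL1]) If $M$ is irreducible, its nonzero curvature normals cannot be divided into two nonempty, mutually orthogonal sets.

From now on $M$ satisfies the hypotheses of Theorem A, and $\alpha$ is its second fundamental form. Let $Q(p)$ be the set of points which can be reached from $p$ through a finite chain of curvature spheres. Two further known results are proved along the way.

THEOREM B ([HL2]). *Each of the sets $Q(p)$ is dense in $M$.*

THEOREM C (cf. [GH]). *Let $M'$ also satisfy the hypotheses of Theorem A. If $M$ and $M'$ have the same tangent space, the same $\alpha$ and the same $\nabla\alpha$ at one common point, then $M=M'$.*

Gorodski and Heintze obtained Theorem C using homogeneity. Here the order is reversed.

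The main new step is Proposition 2.1, which makes $\nabla\alpha$ parallel along each curvature sphere. The idea is as follows. By the Codazzi equation, each component of $\nabla\alpha$ belongs to a line of curvature normals. By the Gauss equation, it is parallel in the direction $E_i$ whenever $n_i$ is off that line. If $n_i$ is on the line, we express $E_i$ through brackets taken on a second line through $n_i$.

Several other ideas are borrowed. Proving homogeneity with a connection that makes $\alpha$ and $\nabla\alpha$ parallel is the method of Olmos [O]. Qian and Tang [QT] recently obtained such a connection from the Gauss and Codazzi equations for hypersurfaces with six principal curvatures. The Gauss equation is also a main tool of [GH]. From [HL2] we keep the plan of moving along curvature spheres, proving density, and passing to a limit by a diagonal argument. Parts (a) and (d) of Lemma 1.2 are infinitesimal counterparts of the isometries between slices in [HL2] and of the connectivity by horizontal curves in [HOTh].

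Section 1 collects the consequences of the structure equations, and Section 2 constructs the connection. Section 3 treats closed unions of curvature spheres. The theorems are proved in Section 4. The appendix contains a short proof of a classical fact about nearest points.

## 1. The Gauss and Codazzi equations

All computations in this section are local. Denote the $E_j$-component of a vector $v$ by $v_j$. For $X\in TM$ and a local section $Y$ of $E_j$, put
$$D_XY=(\nabla_XY)_j,\qquad \Gamma_XY=\nabla_XY-D_XY,\qquad \gamma(X,Y,Z)=\langle\Gamma_XY,Z\rangle .$$
Then $D$ is a metric connection on each $E_j$, with curvature $R^D$, and $\Gamma$ is a smooth tensor on each $TM\times E_j$. We apply $D_X$ and $\Gamma_X$ to one $E_j$ at a time, so no estimate uniform in $j$ is needed. The restrictions $\gamma_{ijk}$ of $\gamma$ to $E_i\times E_j\times E_k$ are its *components*.

For sections $X$ of $E_i$ and $Y$ of $E_j$ we have
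$$[X,Y]=D_XY-D_YX+T(X,Y),\qquad\text{where } T(X,Y)=\Gamma_XY-\Gamma_YX .$$
Differentiating $\alpha(Y,Z)=\langle Y,Z\rangle n_j$ gives
$$(\nabla_X\alpha)(Y,Z)=\gamma(X,Y,Z)\,(n_j-n_k)\qquad(Y\in E_j,\ Z\in E_k).\tag{1.1}$$

We identify an index $i$ with the point $n_i$ of $\mathfrak a$, and "line" always means affine line. The next lemma is standard (cf. [HL1, §2]).

LEMMA 1.1. *The component $\gamma_{ijk}$ vanishes unless $i,j,k$ are distinct and collinear. If they are, let $X\in E_i$, $Y\in E_j$, $Z\in E_k$. Then $\gamma(X,Y,Z)$, $\langle T(X,Y),Z\rangle$, and the expressions obtained by permuting $X,Y,Z$ all agree up to nonzero factors depending only on $n_i,n_j,n_k$.*

*Proof.* By the Codazzi equation, the left side of (1.1) is symmetric in $X,Y,Z$. If $\gamma(X,Y,Z)\ne0$, then $j\neq k$, so this side is nonzero. It is a multiple of each of $n_j-n_k$, $n_i-n_k$ and $n_i-n_j$, which proves the first assertion. The second follows from the same symmetry and from its consequence
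$$\langle T(X,Y),Z\rangle(n_i-n_k)=\gamma(X,Y,Z)(n_i-n_j).\qquad\square$$

For $i\ne j$, let $(ij)$ be the set of indices other than $i,j$ on the line through $i$ and $j$, and put $(ii)=\emptyset$. By the lemma, if $X\in E_i$ and $Y\in E_j$, then $\Gamma_XY$ and $T(X,Y)$ have components only in the $E_r$ with $r\in(ij)$.

LEMMA 1.2. *Let $X\in E_i$, $Y\in E_j$, $Z\in E_k$ and $W\in E_m$.*

(a) *If $j,k,m$ lie on a line which does not contain $i$, then $D_X\gamma_{jkm}=0$.*

(b) *If $i,j,k$ are not collinear, then $R^D(X,Y)Z=0$.*

(c) *If no three of $i,j,k,m$ are collinear, then*
$$\gamma(T(X,Y),Z,W)=\langle\Gamma_XZ,\Gamma_YW\rangle-\langle\Gamma_YZ,\Gamma_XW\rangle .$$

(d) *If $i\neq j$ and $\langle n_i,n_j\rangle\ne0$, then at every point $E_i$ is spanned by the vectors $T(Y,Z)_i$ with $Y\in E_j$, $Z\in E_k$, $k\in(ij)$.*

*Proof.* Extend the four vectors to sections which are $D$-parallel at the given point. There $[X,Y]=T(X,Y)$ and
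$$\langle\nabla_X\nabla_YZ,W\rangle=\langle D_XD_YZ,W\rangle+(D_X\gamma_{jkm})(Y,Z,W)-\langle\Gamma_YZ,\Gamma_XW\rangle .$$
Hence the Gauss equation reads
$$\begin{aligned}
&\langle n_i,n_j\rangle\bigl(\langle Y,Z\rangle\langle X,W\rangle-\langle X,Z\rangle\langle Y,W\rangle\bigr)\\
&\quad=\langle R^D(X,Y)Z,W\rangle+(D_X\gamma_{jkm})(Y,Z,W)-(D_Y\gamma_{ikm})(X,Z,W)\\
&\qquad+\langle\Gamma_XZ,\Gamma_YW\rangle-\langle\Gamma_YZ,\Gamma_XW\rangle-\gamma(T(X,Y),Z,W).
\end{aligned}\tag{1.2}$$
The term with $R^D$ vanishes if $k\ne m$. The last three terms are sums over the index sets
$$(ik)\cap(jm),\qquad (jk)\cap(im),\qquad (ij)\cap(km).\tag{1.3}$$

(a) We may assume that $j,k,m$ are distinct. In each intersection (1.3), one set lies on the given line and the other misses it. Also $\gamma_{ikm}\equiv0$. So $(D_X\gamma_{jkm})(Y,Z,W)$ is the only term left in (1.2).

(b) Take $m=k$. The sets (1.3) are empty and $\gamma_{jkk}\equiv0\equiv\gamma_{ikk}$. Only the term with $R^D$ is left.

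(c) The indices are distinct and $\gamma_{jkm}\equiv0\equiv\gamma_{ikm}$. Only the last three terms are left.

(d) Here $i\neq 0$, so $E_i$ has finite rank. Let $X\in E_i$ be orthogonal to all the vectors in question. By Lemma 1.1, $\Gamma_XY=\Gamma_YX=0$ for all $Y\in E_j$. With $Z=Y$ and $W=X$, equation (1.2) becomes $\langle n_i,n_j\rangle\|X\|^2\|Y\|^2=0$. Thus $X=0$. □

The last lemma of this section rests on the familiar Riccati equation of a totally geodesic foliation (cf. [F]).

LEMMA 1.3. *Let $i\in I$, and let $c$ be a unit speed geodesic of $S_i(x)$ with $c(0)=x$. The tangent spaces, the parallel normal fields and the second fundamental form of $M$ along $c$ are determined by $c$, by their values at $x$, and by $\nabla_{\dot c(0)}\alpha$. If $i=0$ and $\nabla_{\dot c(0)}\alpha=0$, they are constant along $c$.*

*Proof.* For $\xi\in\mathfrak a$ and $y\in S_i(x)$, integrating $d\xi=-A_\xi$ along the leaf gives
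$$\xi(y)=\xi(x)-\langle\xi,n_i\rangle(y-x).$$
This determines the normal fields and the tangent spaces. With (F1), it also shows that $\nu_yM\oplus E_i(y)$ does not depend on $y\in S_i(x)$. Let $U$ be its orthogonal complement in $V$. Since $A_\xi$ is known on $E_i$, it remains to determine its restriction $A_\xi(t)$ to $U$ at $c(t)$.

Define a bounded operator $B(t)$ on $U$ by $B(t)Y=\Gamma_Y\dot c(t)$. Extend $\dot c$ locally to a section $X$ of $E_i$. Extend $Y,W\in U$ to sections of $E_i^\perp\subset TM$ which are constant along $c$. Then $\nabla_XX=\nabla_XY=\nabla_XW=0$ along $c$. As $E_i$ is totally geodesic, we obtain
$$\langle\nabla_X\nabla_YX,W\rangle=\langle\dot BY,W\rangle,\qquad \langle\nabla_Y\nabla_XX,W\rangle=0,\qquad \langle\nabla_{[X,Y]}X,W\rangle=-\langle B^2Y,W\rangle .$$
The Codazzi equation $(\nabla_XA_\xi)Y=(\nabla_YA_\xi)X$ and the Gauss equation therefore give
$$\dot A_\xi=(\langle\xi,n_i\rangle-A_\xi)B,\qquad \dot B=-B^2-A_{n_i}.$$
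As $\xi$ runs through a basis of $\mathfrak a$, this is an ordinary differential equation in a Banach space with polynomial right side. Its solutions are determined by their initial values. By (1.1) and the symmetry of $\nabla\alpha$, the operator $B(0)$ is determined by $\alpha_x$ and $\nabla_{\dot c(0)}\alpha$. If $i=0$ and $\nabla_{\dot c(0)}\alpha=0$, then $B(0)=0$ and the solution is constant. □

## 2. Parallel transport along curvature spheres

In this section we correct $D$ on a single bundle so that $\gamma$ becomes parallel along a given curvature sphere.

PROPOSITION 2.1. *Let $i\in I^*$ and let $S$ be a leaf of $E_i$. There is a metric connection $\tilde D$ on $E_i|_S$ such that all components of $\gamma$ are parallel along $S$, when $E_i$ carries $\tilde D$ and every other $E_j$ carries $D$.*

The assumption on the curvature normals enters through the following lemma.

LEMMA 2.2. *For $i\in I^*$, the set $J=\{j\in I\mid\langle n_i,n_j\rangle\ne0\}$ is not contained in a line.*

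*Proof.* Let $L$ be the affine hull of $J$. Suppose that $k\in I^*$ is not in $L$, so that $n_k\perp n_i$, and let $j\in J$. By (F2), the reflection in $H_k$ takes $H_j$ to some $H_m$. It transforms the affine function $f_j=1-\langle\cdot,n_j\rangle$ into $f_j-\mu f_k$, where $\mu=2\langle n_j,n_k\rangle/\|n_k\|^2$. So $f_j-\mu f_k$ is a multiple of $f_m$, and evaluation at $0$ shows that the factor is $1-\mu$. Thus
$$n_j=\mu n_k+(1-\mu)n_m .$$
Taking the inner product with $n_i$ shows that $m\in J$. If $\mu\neq0$, the equation would give $n_k\in L$. Hence $n_k\perp n_j$.

Every nonzero curvature normal therefore lies in $L$ or is orthogonal to all vectors of $L$. Since $n_i\in L$, they all lie in $L$ by (F3).

Assume now that $L$ is contained in a line. By the hypothesis of Theorem A, $0$ must be a curvature normal off this line. No line through $0$ then contains two further curvature normals. By Lemma 1.1, $\Gamma_XZ=0$ for all $X\in TM$ and $Z\in E_0$. Since also $\alpha(X,Z)=0$, the derivative in $V$ of any section of $E_0$ stays in $E_0$. So $E_0$ is a fixed nonzero subspace of $V$, and $M+E_0=M$ by (F1). This contradicts irreducibility. □

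*Proof of Proposition* 2.1. We say that $\gamma_{jkm}$ *belongs to* a line if $j,k,m$ are distinct points of it. Each nonzero component belongs to exactly one line. For a line $l$ through $i$, an *$l$-vector* is a vector $T(Y,Z)_i$ with $Y\in E_j$, $Z\in E_k$ and distinct $j,k\in l\setminus\{i\}$. By Lemmas 2.2 and 1.2(d), there are two different lines $l,l'$ through $i$ such that, at every point, both the $l$-vectors and the $l'$-vectors span $E_i$.

Fix $x\in S$ and $X\in E_i(x)$. A skew endomorphism $K$ of $E_i(x)$ is extended by zero to the other $E_j(x)$. It acts on a component $\sigma$ as a derivation:
$$K\sigma=-\sigma(K\cdot,\cdot,\cdot)-\sigma(\cdot,K\cdot,\cdot)-\sigma(\cdot,\cdot,K\cdot).$$

*Step* 1. There is a skew endomorphism $K$ of $E_i(x)$ such that $(D_X+K)\sigma=0$ for every component $\sigma$ belonging to a line $h\ne l$.

The condition is linear in $(X,K)$, so we may assume that $X=T(Y,Z)_i$ is an $l$-vector. Put
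$$K=R^D(Y,Z)|_{E_i(x)} .$$
If $i\notin h$, then $K\sigma=0$, and $D_X\sigma=0$ by Lemma 1.2(a).

If $i\in h$, then $h$ meets $l$ only in $i$. Extend $Y$ and $Z$ to local sections of their curvature distributions. The fields $Y$, $Z$ and $[Y,Z]-T(Y,Z)_i$ have components only in the $E_r$ with $r\in l\setminus\{i\}$. By Lemma 1.2(a), the derivatives of $\sigma$ along these three fields vanish identically. Hence at $x$
$$R^D(Y,Z)\sigma=D_YD_Z\sigma-D_ZD_Y\sigma-D_{[Y,Z]}\sigma=-D_X\sigma .$$
By Lemma 1.2(b), $R^D(Y,Z)$ vanishes on $E_r$ for all $r\in h\setminus\{i\}$. So the left side is $K\sigma$, as required.

In the same way we find a skew $K'$ such that $(D_X+K')\sigma=0$ for every component belonging to a line other than $l'$.

*Step* 2. $K=K'$.

Choose distinct $j,k\in l\setminus\{i\}$ and distinct $j',k'\in l'\setminus\{i\}$. Let $Y,Z,Y',Z'$ be sections of $E_j,E_k,E_{j'},E_{k'}$ which are $D$-parallel at $x$. Put $u=T(Y,Z)_i$ and $u'=T(Y',Z')_i$. By Step 1 and Lemma 1.1,
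$$D_Xu=-K'u,\qquad D_Xu'=-Ku'.\tag{2.1}$$
No three of $j,k,j',k'$ are collinear, and $(jk)\cap(j'k')=\{i\}$. Lemmas 1.2(c) and 1.1 give a constant $\lambda\ne0$ such that, near $x$,
$$\lambda\langle u,u'\rangle=\langle\Gamma_YY',\Gamma_ZZ'\rangle-\langle\Gamma_ZY',\Gamma_YZ'\rangle .$$
Each inner product on the right involves at most one $E_r$, since two different lines share at most one point. None of the four lines joining $j$ or $k$ to $j'$ or $k'$ contains $i$. By Lemma 1.2(a), $D_X$ therefore annihilates every $E_r$-component of the four fields on the right. With (2.1) we get
$$0=X\langle u,u'\rangle=\langle(K-K')u,u'\rangle .$$
Both the vectors $u(x)$ and the vectors $u'(x)$ span $E_i(x)$. So $K=K'$.

*Step* 3. Construction of $\tilde D$.

By the first two steps, $K_X:=K=K'$ satisfies $(D_X+K_X)\sigma=0$ for all components $\sigma$. Equation (2.1) says that
$$K_X\,T(Y,Z)_i=-(D_XT)(Y,Z)_i$$
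for every $l$-vector $T(Y,Z)_i$. Since $E_i$ has local frames of $l$-vectors, $K_X$ is unique, linear in $X$ and smooth in $x$. Thus $\tilde D_X=D_X+K_X$ is a metric connection with the required property. □

Call a linear isometry $\tau$ of $V$ onto itself *admissible from $x$ to $y$* if

- $\tau\xi(x)=\xi(y)$ for all $\xi\in\mathfrak a$,
- $\tau E_j(x)=E_j(y)$ for all $j\in I$, and
- $\tau$ preserves all components of $\gamma$.

By (1.1) and continuity, such a map carries $\alpha$ and $\nabla\alpha$ at $x$ to $\alpha$ and $\nabla\alpha$ at $y$. Taking the orthogonal sum of the parallel transports in $\nu M$ and in the $E_j$, we obtain:

COROLLARY 2.3. *For every smooth curve $c$ in a curvature sphere there are admissible isometries $\tau_t$ from $c(0)$ to $c(t)$ which restrict to $D$-parallel transport on $E_0$.*

## 3. Saturated sets

A subset of $M$ is *saturated* if it contains every curvature sphere that it meets. To show that such sets are dense, we must control the directions missed by the spheres and their brackets. Put
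$$N_x=\{Z\in E_0(x)\mid\nabla_Z\alpha=0\}.$$
By (1.1) and Lemma 1.1, $N_x$ is the orthogonal complement in $V$ of the span of
$$\nu_xM,\qquad E_j(x),\qquad T(E_j(x),E_k(x))\qquad(j,k\in I^*).\tag{3.1}$$

PROPOSITION 3.1. *We have $N_x=0$ for all $x\in M$, and $M$ is the only nonempty closed saturated subset of $M$.*

We begin with a weaker form of the second assertion.

LEMMA 3.2. *Let $\Omega\subset M$ be nonempty, closed and saturated. If $x+N_x\subset\Omega$ for all $x\in\Omega$, then $\Omega=M$.*

*Proof.* Suppose that $x\in\Omega$ is a nearest point of $\Omega$ to some $a\in V$. Then $a-x$ is orthogonal to $N_x$ and to $E_j(x)$ for all $j\in I^*$. Let $X,Y$ be local sections of $E_j,E_k$ with $j,k\in I^*$. Their flows preserve $\Omega$, so the commutator of the flows gives a curve
$$x+t^2[X,Y](x)+O(t^3)$$
in $\Omega$. Hence $\langle a-x,[X,Y](x)\rangle\le0$, and exchanging $X$ and $Y$ gives equality. By (3.1), it follows that $a-x\in\nu_xM$.

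Now let $p\in\Omega$. For small $\varepsilon>0$, the end point map is a diffeomorphism from
$$O=\{(x,v)\in\nu M\mid\|x-p\|<2\varepsilon,\ \|v\|<\varepsilon\}$$
onto an open subset of $V$. Let $q\in M$ with $\|q-p\|<\varepsilon$. By Lemma A.1 there are points $a_s\to q$, with $\|a_s-p\|<\varepsilon$, which have nearest points $x_s\in\Omega$. Since $\|a_s-x_s\|\le\|a_s-p\|$, the pairs $(x_s,a_s-x_s)$ lie in $O$. Their images $a_s$ converge to the image of $(q,0)$, so $x_s\to q$ and $q\in\Omega$. Thus $\Omega$ is open as well as closed in $M$. □

*Proof of Proposition* 3.1. By Lemma 3.2 it is enough to prove the first assertion. Fix $Z\in N_x$ and consider the nonempty closed set
$$\Omega=\{y\in M\mid Z\in N_y\}.$$

Let $c$ be a curve in a curvature sphere with $c(0)\in\Omega$, and put $Z(t)=\tau_tZ$ as in Corollary 2.3. Then $Z(t)\in N_{c(t)}$, so $\Gamma_{\dot c}Z(t)=0$ by (1.1). The derivative of $Z(t)$ in $V$ is
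$$D_{\dot c}Z(t)+\Gamma_{\dot c}Z(t)+\alpha(\dot c,Z(t))=0 .$$
Hence $Z(t)=Z$, and $\Omega$ is saturated.

Next let $y\in\Omega$. By Lemma 1.3, the tangent space and $\alpha$ are constant on the affine space $y+N_y\subset M$. As $Z$ is tangent to this space, we have $Z\in E_0$ and $\nabla_Z\alpha=0$ at each of its points. So $y+N_y\subset\Omega$.

Lemma 3.2 now gives $\Omega=M$. Then $M+\mathbb RZ=M$ by (F1), and irreducibility forces $Z=0$. □

## 4. Proofs of the theorems

We prove Theorems B and C first and deduce Theorem A from them.

*Proof of Theorem* B. The set $Q(p)$ is saturated. So is its closure, because by (F1) each sphere $S_i(x)$ depends continuously on $x$. Now apply Proposition 3.1. □

*Proof of Theorem* C. Let $\Omega$ be the set of points of $M\cap M'$ at which the two submanifolds have the same tangent space, the same $\alpha$ and the same $\nabla\alpha$. It is nonempty and closed. We show that it is saturated.

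Let $x\in\Omega$, and identify the parallel normal fields of $M$ and $M'$ through their values at $x$. The two submanifolds then have the same curvature normals and the same spaces $E_j(x)$. By (F1) they share each curvature sphere $S=S_i(x)$. By Lemma 1.3 they have the same parallel normal fields and the same $\alpha$ along $S$, and hence the same bundles $E_j|_S$.

For $X$ tangent to $S$, the operators $D_X$ and $\Gamma_X$ are obtained by differentiating in $V$ along $S$ and projecting onto these bundles. So they are the same for $M$ and $M'$. By Lemma 1.1, all components of $\gamma$ with an index equal to $i$ therefore agree on $S$. The remaining components agree at $x$ and are $D$-parallel along $S$, by Proposition 2.1 applied to both $M$ and $M'$. They too agree on $S$. By (1.1), $S\subset\Omega$.

Proposition 3.1 gives $M=\Omega\subset M'$, and the opposite inclusion follows by symmetry. □

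*Proof of Theorem* A. Let $G$ be the group of isometries of $V$ which preserve $M$ and each of its parallel normal fields. Its elements preserve each $E_j$ and the tensors $\gamma$ and $T$.

Let $\tau$ be admissible from $x$ to $y$, and put $F(v)=y+\tau(v-x)$. Theorem C, applied to $M$ and $F(M)$ at $y$, gives $F(M)=M$. Since a parallel normal field is determined by its value at one point, $F\in G$. By Corollary 2.3, every orbit $Gp$ thus contains $Q(p)$, and it is dense by Theorem B.

Given $p,q\in M$, choose $F_s\in G$ with $F_s(p)\to q$, and let $\tau_s$ be the linear part of $F_s$. For $\xi\in\mathfrak a$ we have $\tau_s\xi(p)\to\xi(q)$. For $j\in I^*$, the map $\tau_s$ takes $E_j(p)$ isometrically onto $E_j(F_s(p))$, and $E_j$ has finite rank. After passing to a diagonal subsequence, $\tau_s$ converges on each such $E_j(p)$ to an isometry $\tau$ onto $E_j(q)$. For $X\in E_j(p)$ and $Y\in E_k(p)$ with $j,k\in I^*$, it follows that
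$$\tau_sT(X,Y)=T(\tau_sX,\tau_sY)\longrightarrow T(\tau X,\tau Y).$$

Since $N_p=0$, the vectors (3.1) at $p$ span a dense subspace of $V$. Hence $\tau_s$ converges pointwise on $V$ to a linear isometric map $\tau$. Its image is closed and contains the vectors (3.1) at $q$. Since $N_q=0$, it is onto. Taking orthogonal complements gives $\tau E_0(p)=E_0(q)$, and $\tau$ preserves the components of $\gamma$ by continuity. So $\tau$ is admissible from $p$ to $q$, and $q\in Gp$. □

*Remark.* The transitive group $G$ preserves every curvature distribution. The homogeneity of all slices, which is Theorem C of [HL2], follows at once.

## Appendix. Nearest points in closed sets

The following lemma is due to Stechkin [St] and Edelstein [Ed], who proved it in uniformly convex spaces. It takes the place of the lemma on truncated cones in the appendix of [HL2]. In finite dimensions it is trivial.

LEMMA A.1. *Let $\Omega$ be a nonempty closed subset of a Hilbert space $V$. The points of $V$ which have a nearest point in $\Omega$ are dense in $V$.*

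*Proof.* Let $d$ be the distance to $\Omega$. Fix $a_0\in V$ and $0<\varepsilon<1$, and put $t_k=\varepsilon2^{-k}$ and $\delta_k=\varepsilon8^{-k}$. Choose inductively $x_k\in\Omega$ and $a_{k+1}\in V$ with
$$\|a_k-x_k\|^2\le d(a_k)^2+\delta_k,\qquad a_{k+1}=(1-t_k)a_k+t_kx_k .$$
For every $y\in V$,
$$\|a_{k+1}-y\|^2-\|a_{k+1}-x_k\|^2=(1-t_k)\bigl(\|a_k-y\|^2-\|a_k-x_k\|^2\bigr)+t_k\|x_k-y\|^2 .$$
Take $y=x_{k+1}$. The left side is at most $\delta_{k+1}$, and the first term on the right is at least $-\delta_k$. Hence $\|x_k-x_{k+1}\|^2\le2\cdot4^{-k}$, and the $x_k$ converge to some $x\in\Omega$.

All the $x_k$ lie in the ball of radius $\rho=d(a_0)+4$ about $a_0$, and by convexity so do the $a_k$. Thus $\|a_{k+1}-a_k\|\le2\rho t_k$, and the $a_k$ converge to a point $a$ with $\|a-a_0\|\le4\rho\varepsilon$. In the limit, $\|a-x\|=d(a)$. Since $\varepsilon$ was arbitrary, the lemma follows. □
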